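\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[Strichartz estimates with singular potentials]
{A short proof of the Strichartz estimates for Schr\"odinger equations
with singular potentials on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Sogge proved that the Strichartz estimates of Burq, G\'erard and
Tzvetkov on a compact manifold, which lose $1/p$ derivatives, remain valid for
$H_V=-\Delta_g+V$ when $V\in L^{n/2}$, $n\ge3$, or $V\in L^{1+\delta}$, $n=2$.
We give a short proof of the full theorem, endpoint included. It uses only the
tools needed for $V\equiv0$, together with conservation of mass and energy. In
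particular, it requires neither quasimode estimates nor Littlewood-Paley theory
for $H_V$. The point is that when the free inhomogeneous estimates are summed
over short time intervals, the loss of derivatives falls on the solution and
not on the forcing term.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a smooth compact Riemannian manifold without boundary, of
dimension $n\ge2$. By a theorem of Burq, G\'erard and Tzvetkov~\cite{BGT},
solutions of the free Schr\"odinger equation obey
\begin{equation}\label{free}
\|e^{it\Delta_g}f\|_{L^p_tL^q_x(I\times M)}\lesssim\|f\|_{H^{1/p}(M)}
\end{equation}
on every compact interval $I$, provided that the pair $(p,q)$ is
\emph{admissible}:
\begin{equation}\label{adm}
n\bigl(\tfrac12-\tfrac1q\bigr)=\tfrac2p,\qquad 2\le p\le\infty,
\qquad p>2\ \text{ if }\ n=2.
\end{equation}
Our Sobolev norms are
$\|f\|_{H^\sigma}=\|(1-\Delta_g)^{\sigma/2}f\|_{L^2(M)}$.

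Huang and Sogge~\cite{HS} extended \eqref{free} to the operators
$H_V=-\Delta_g+V$, where $V$ is real-valued and
\begin{equation}\label{pot}
V\in L^{n/2}(M)\ \text{ if }\ n\ge3,\qquad
V\in L^{1+\delta}(M)\ \text{ for some }\delta>0\ \text{ if }\ n=2.
\end{equation}
The exponent $n/2$ is critical for scaling. As usual, $H_V$ is the
self-adjoint operator defined by its quadratic form; we recall the construction
in \S\ref{stsec}. Our aim is to give a short proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{HS}}]\label{hvthm}
If $V$ is a real-valued potential as in \eqref{pot}, $(p,q)$ is admissible and
$I\subset\R$ is a compact interval, then there is a constant $C$ such that
\begin{equation}\label{main}
\|e^{-itH_V}f\|_{L^p_tL^q_x(I\times M)}\le C\|f\|_{H^{1/p}(M)}
\quad\text{for all }f\in H^{1/p}(M).
\end{equation}
\end{theorem}

The proof in \cite{HS} splits $f$ dyadically according to the spectrum of
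$H_V$. Each piece is compared with its localization in time-frequency, and the
latter is controlled by quasimode estimates for a scaled and damped
Schr\"odinger operator \cite[Theorem 1.2]{HS}. Reassembling the pieces calls
for a Littlewood-Paley inequality for $H_V$. This is deduced from Blunck's
multiplier theorem~\cite{Blunck}, finite propagation speed, and $L^q$ estimates
for $H_V$ such as those of \cite{BHSS}. We know of no other proof. The recent
work of Huang and Quinn~\cite{HQ}, which gains a logarithm when the curvature
is nonpositive, treats the potential by the same scheme.

We shall bypass all of these steps. We never localize in the spectrum of $H_V$.
Instead we regard $u=e^{-itH_V}f$ as a solution of
$(i\partial_t+\Delta_g)u=F$, decompose both $u$ and $F$ using $\Delta_g$, and
sum over all frequencies \emph{before} using the fact that $F=Vu$. In this way
the cutoffs never have to be commuted with $V$.

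To state the estimate that results, fix a real-valued
$\beta\in C_0^\infty((1/2,2))$ with $\sum_{k\in\mathbb Z}\beta(2^{-k}s)=1$ for
$s>0$, and put
\[
P_k=\beta\bigl(2^{-k}\sqrt{-\Delta_g}\bigr),\quad k\ge1,\qquad
P_0=\mathrm{Id}-\sum_{k\ge1}P_k .
\]

\begin{theorem}\label{inhthm}
Let $(p,q)$ be admissible with $p<\infty$, and let $I$ be a closed interval of
length one. If $u\in C(I;H^1)\cap C^1(I;H^{-1})$ and
$F=(i\partial_t+\Delta_g)u$ belongs to $L^{p'}_tL^{q'}_x$, then
\begin{equation}\label{inh}
\|u\|_{L^p_tL^q_x}\le
C\Bigl(\,\sum_{k\ge0}2^{2k/p}\|P_ku\|_{L^\infty_tL^2_x}^2\Bigr)^{1/2}
+C\|F\|_{L^{p'}_tL^{q'}_x}.
\end{equation}
All norms are over $I\times M$, and $C$ depends only on $(M,g)$, $p$ and
$\beta$.
\end{theorem}

No derivatives are lost on $F$ in \eqref{inh}. When $F=Vu$, H\"older's
inequality therefore lets us absorb the singular part of this term into the
left side. The other term does lose derivatives, but it involves only $L^2_x$
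norms, and so it can be handled by conservation of mass and energy.

The techniques involved are familiar ones. Summing inhomogeneous estimates over
frequency-dependent time intervals is done by Staffilani and Tataru~\cite{ST}
and in the treatment of the three-dimensional cubic equation in \cite{BGT}. A
close variant of \eqref{inh}, with $n=3$ and $(p,q)=(2,6)$, is used by
Planchon, Tzvetkov and Visciglia~\cite{PTV}. Norms with the time supremum inside
the dyadic sum are those of Chemin and Lerner~\cite{CL}. Splitting $V$ into a
bounded part and a small part, and absorbing the latter by the endpoint
estimate, is also how \cite{HS} proceeds; see \cite{DPV} for the Euclidean
case. Mouzard and Zachhuber~\cite{MZ} use short-time comparison with the free
flow for white noise potentials on surfaces, with an additional loss of
derivatives. Our contribution is the observation that \eqref{inh} and the
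conservation laws already give all of Theorem~\ref{hvthm}.

In \S\ref{inhsec} we state the three classical results on which the argument
rests, none of which involves a potential, and prove Theorem~\ref{inhthm}. In
\S\ref{stsec} we deduce Theorem~\ref{hvthm}, and we close with a remark on
nonpositive curvature.

\section{Inhomogeneous estimates for the unperturbed Schr\"odinger
operator}\label{inhsec}

The following are the tools that also lie behind \eqref{free}.

\smallskip
\noindent\emph{The dispersive estimate} \cite[Lemma 2.5]{BGT}. For every
$\varphi\in C_0^\infty(\R)$ there are $\alpha,C>0$ such that
\begin{equation}\label{disp}
\|e^{it\Delta_g}\varphi(h^2\Delta_g)\|_{L^1(M)\to L^\infty(M)}\le C|t|^{-n/2},
\qquad 0<h\le1,\quad 0<|t|\le\alpha h .
\end{equation}

\noindent\emph{The Keel-Tao theorem} \cite[Theorem 1.2]{KT}. Suppose that
operators $U(t)$, $t\in\R$, satisfy $\|U(t)\|_{L^2\to L^2}\le A$ and
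$\|U(t)U(s)^*\|_{L^1\to L^\infty}\le A|t-s|^{-n/2}$ for $t\ne s$. Then for
admissible $(p,q)$, with constants depending only on $A$, $n$ and $p$,
\begin{equation}\label{kt}
\|U(t)f\|_{L^p_tL^q_x}\lesssim\|f\|_{L^2},\qquad
\Bigl\|\int_{s<t}U(t)U(s)^*G(s)\,ds\Bigr\|_{L^p_tL^q_x}
\lesssim\|G\|_{L^{p'}_tL^{q'}_x}.
\end{equation}

\noindent\emph{The Littlewood-Paley inequality for $\Delta_g$} (see \cite{SS},
\cite{So}). For $1<r<\infty$,
\begin{equation}\label{lp}
\Bigl\|\Bigl(\,\sum_{k\ge0}|P_kf|^2\Bigr)^{1/2}\Bigr\|_{L^r(M)}
\approx\|f\|_{L^r(M)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{inhthm}]
Fix a real-valued $\chi\in C_0^\infty(\R)$ equal to one on $[-4,4]$, so that
$\chi(4^{-k}\Delta_g)P_k=P_k$ for all $k\ge0$. Let $\alpha$ be the constant in
\eqref{disp} for $\varphi=\chi^2$. If $J=[a,b]\subset I$ has length at most
$\alpha2^{-k}$, then by \eqref{disp} with $h=2^{-k}$ the operators
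\[
U(t)=\one_J(t)\,e^{i(t-a)\Delta_g}\chi(4^{-k}\Delta_g)
\]
satisfy the Keel-Tao hypotheses uniformly in $k$ and $J$. The function $P_ku$
is $C^1$ in time, takes values in a finite sum of eigenspaces of $\Delta_g$,
and solves $(i\partial_t+\Delta_g)P_ku=P_kF$. By Duhamel's formula,
\[
P_ku(t)=U(t)P_ku(a)-i\int_a^tU(t)U(s)^*P_kF(s)\,ds,\qquad t\in J.
\]
Hence \eqref{kt} gives
\begin{equation}\label{short}
\|P_ku\|_{L^p_tL^q_x(J\times M)}\lesssim
\|P_ku\|_{L^\infty_tL^2_x(I\times M)}+\|P_kF\|_{L^{p'}_tL^{q'}_x(J\times M)}.
\end{equation}

We first sum in time. Divide $I$ into $O(2^k)$ such intervals $J$, and take the
$\ell^p$ norm of \eqref{short} over them. The first term on the right acquires
a factor $O(2^{k/p})$. The second acquires none, because $p\ge p'$ and so
\[
\Bigl(\sum_J\|P_kF\|_{L^{p'}_tL^{q'}_x(J\times M)}^{p}\Bigr)^{1/p}
\le\Bigl(\sum_J\|P_kF\|_{L^{p'}_tL^{q'}_x(J\times M)}^{p'}\Bigr)^{1/p'}
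=\|P_kF\|_{L^{p'}_tL^{q'}_x(I\times M)}.
\]
Thus, with all norms now over $I\times M$,
\begin{equation}\label{dyadic}
\|P_ku\|_{L^p_tL^q_x}\lesssim
2^{k/p}\|P_ku\|_{L^\infty_tL^2_x}+\|P_kF\|_{L^{p'}_tL^{q'}_x}.
\end{equation}

Next we sum in frequency. Since $2\le p,q<\infty$, \eqref{lp} and Minkowski's
inequality give
\[
\|u\|_{L^p_tL^q_x}\lesssim
\Bigl\|\Bigl(\sum_k|P_ku|^2\Bigr)^{1/2}\Bigr\|_{L^p_tL^q_x}
\le\Bigl(\sum_k\|P_ku\|_{L^p_tL^q_x}^2\Bigr)^{1/2}.
\]
For the dual exponents $1<p',q'\le2$, Minkowski's inequality runs the other
way, and
\[
\Bigl(\sum_k\|P_kF\|_{L^{p'}_tL^{q'}_x}^2\Bigr)^{1/2}
\le\Bigl\|\Bigl(\sum_k|P_kF|^2\Bigr)^{1/2}\Bigr\|_{L^{p'}_tL^{q'}_x}
\lesssim\|F\|_{L^{p'}_tL^{q'}_x}.
\]
Taking the $\ell^2$ norm of \eqref{dyadic} in $k$ therefore yields \eqref{inh}.
\end{proof}

\section{Strichartz estimates for singular potentials}\label{stsec}

If $(p,q)$ is admissible, then $1/q'-1/q=4/(np)$, so multiplication by a
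function in $L^{np/4}$ maps $L^q$ to $L^{q'}$. Until the last step of the proof
we shall work with an admissible pair for which
\begin{equation}\label{good}
p<\infty\quad\text{and}\quad V\in L^{np/4}(M).
\end{equation}
By \eqref{pot}, this holds for $p=2$ if $n\ge3$, and for $2<p\le2+2\delta$ if
$n=2$.

Given $\e>0$, choose $\ell$ so large that
$\|V\one_{\{|V|>\ell\}}\|_{L^{np/4}}\le\e$. The rest of $V$ is bounded by
$\ell$, and $L^2(M)\subset L^{q'}(M)$. So, by H\"older's inequality,
\begin{equation}\label{split}
\|Vv\|_{L^{q'}}\le\e\|v\|_{L^q}+C_\e\|v\|_{L^2},\qquad v\in L^q(M).
\end{equation}
This is the only use we make of the integrability of $V$.

Let us recall how it leads to the definition of $H_V$. By \eqref{split} with
$\e$ small and the Sobolev embedding $H^1\subset L^q$,
\[
\int_M|V||v|^2\le\|Vv\|_{L^{q'}}\|v\|_{L^q}
\le\tfrac12\|v\|_{H^1}^2+C\|v\|_{L^2}^2 .
\]
Hence the form $Q(v)=\int_M(|\nabla_gv|^2+V|v|^2)$ satisfies
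$Q(v)+N\|v\|_{L^2}^2\approx\|v\|_{H^1}^2$ for a large constant $N$. It is
therefore closed and bounded below on $H^1$, and $H_V$ is the associated
self-adjoint operator. The domain of $(H_V+N)^{1/2}$ is $H^1$, and
$\|(H_V+N)^{1/2}v\|_{L^2}^2=Q(v)+N\|v\|_{L^2}^2$; see
\cite[Chapter VI, \S2]{Ka}. By the spectral theorem, $e^{-itH_V}$ preserves
both this quantity and the $L^2$ norm. Thus, uniformly in $t\in\R$,
\begin{equation}\label{cons}
\|e^{-itH_V}f\|_{L^2}=\|f\|_{L^2},\qquad
\|e^{-itH_V}f\|_{H^1}\lesssim\|f\|_{H^1}.
\end{equation}
The spectral theorem also shows that, for $f\in H^1$, the function
$u=e^{-itH_V}f$ satisfies
\begin{equation}\label{eqn}
u\in C(\R;H^1)\cap C^1(\R;H^{-1}),\qquad (i\partial_t+\Delta_g)u=Vu .
\end{equation}

The two bounds in \eqref{cons} suffice to control the dyadic sum in
\eqref{inh}. This is an instance of real interpolation, but it is just as quick
to check directly.

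\begin{lemma}\label{energy}
If $0<\sigma<1$ and $f\in H^\sigma(M)$, then
\[
\Bigl(\,\sum_{k\ge0}2^{2k\sigma}\sup_{t\in\R}
\|P_ke^{-itH_V}f\|_{L^2}^2\Bigr)^{1/2}\lesssim\|f\|_{H^\sigma}.
\]
\end{lemma}

\begin{proof}
By \eqref{cons} we have $\|P_ke^{-itH_V}P_jf\|_{L^2}\lesssim\|P_jf\|_{L^2}$,
and also
\[
\|P_ke^{-itH_V}P_jf\|_{L^2}\lesssim2^{-k}\|e^{-itH_V}P_jf\|_{H^1}
\lesssim2^{j-k}\|P_jf\|_{L^2}.
\]
Writing $f=\sum_{j\ge0}P_jf$, we obtain
\[
2^{k\sigma}\sup_t\|P_ke^{-itH_V}f\|_{L^2}
\lesssim\sum_{j\ge0}c_{k-j}\,2^{j\sigma}\|P_jf\|_{L^2},
\qquad c_m=2^{m\sigma}\min(1,2^{-m}).
\]
Since $0<\sigma<1$, the sequence $(c_m)$ belongs to $\ell^1(\mathbb Z)$. The
lemma now follows from Young's inequality and the bound
$\sum_j2^{2j\sigma}\|P_jf\|_{L^2}^2\lesssim\|f\|_{H^\sigma}^2$.
\end{proof}

\subsection*{Proof of Theorem~\ref{hvthm}}
Covering $I$ by finitely many unit intervals, we may assume that it has length
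one.

Suppose first that $(p,q)$ satisfies \eqref{good}. Let $f\in H^1$ and
$u=e^{-itH_V}f$. By \eqref{cons} and the embedding $H^1\subset L^q$, the norm
$\|u\|_{L^p_tL^q_x}$ over $I\times M$ is finite. Since $p'\le p$ and $|I|=1$,
\eqref{split} and \eqref{cons} give
\[
\|Vu\|_{L^{p'}_tL^{q'}_x}\le\e\|u\|_{L^p_tL^q_x}+C_\e\|f\|_{L^2}.
\]
In view of \eqref{eqn}, we may apply Theorem~\ref{inhthm} with $F=Vu$. Using
Lemma~\ref{energy} with $\sigma=1/p$, we find that
\[
\|u\|_{L^p_tL^q_x}\le C\|f\|_{H^{1/p}}
+C\e\|u\|_{L^p_tL^q_x}+CC_\e\|f\|_{L^2},
\]
with $C$ independent of $\e$. Taking $\e=1/(2C)$ and moving the middle term to
the left proves \eqref{main} for $f\in H^1$. For general $f\in H^{1/p}$, take
$f_m\in H^1$ converging to $f$ in $H^{1/p}$. The corresponding solutions are
Cauchy in $L^p_tL^q_x$ and converge to $e^{-itH_V}f$ in $C(I;L^2)$, so
\eqref{main} passes to the limit.

Now let $(p,q)$ be any admissible pair. The case $(p,q)=(\infty,2)$ is
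contained in \eqref{cons}. Otherwise, put $p_0=2$ if $n\ge3$ and
$p_0=\min(p,2+2\delta)$ if $n=2$. The admissible pair $(p_0,q_0)$ satisfies
\eqref{good}, so $f\mapsto e^{-itH_V}f$ is bounded from $H^{1/p_0}$ to
$L^{p_0}_tL^{q_0}_x$, as well as from $L^2$ to $L^\infty_tL^2_x$. With
$\theta=p_0/p\in(0,1]$ we have
\[
\frac1p=\frac{\theta}{p_0},\qquad
\frac1q=\frac{1-\theta}2+\frac\theta{q_0},
\]
and complex interpolation shows that this map is bounded from $H^{1/p}$ to
$L^p_tL^q_x$. \qed

\subsection*{A remark on nonpositive curvature}
The same proof applies when the free estimates are known on longer intervals.
Suppose that the sectional curvatures of $M$ are nonpositive, and choose
$\beta$ as in \cite{HQ}. The homogeneous estimates of \cite{HS2} and the
inhomogeneous estimates of \cite[Theorem 1.1]{HQ} then give \eqref{short} for
$|J|\le c(k+1)2^{-k}$, with some $c>0$. The weight $2^{k/p}$ in \eqref{dyadic}
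and \eqref{inh} improves accordingly to $(2^k/(k+1))^{1/p}$. Since
$(j+1)/(k+1)\le1+|k-j|$, the proof of Lemma~\ref{energy} works for this weight,
with $c_m$ replaced by the summable sequence $(1+|m|)c_m$. For $V$ as in
\eqref{pot} and admissible $(p,q)$ we thus obtain
\[
\|e^{-itH_V}f\|_{L^p_tL^q_x([0,1]\times M)}\lesssim
\bigl\|(1+P)^{1/p}\bigl(\log(2+P)\bigr)^{-1/p}f\bigr\|_{L^2},
\qquad P=\sqrt{-\Delta_g}.
\]
This is the logarithmic gain of \cite[Theorem 1.4]{HQ}, with the norm on the
right expressed through $\Delta_g$ rather than $H_V$.

\end{document}
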